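# Optimal Fractional Cascading for Lower Envelopes in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of bounded degree whose vertices hold sets of planes in $\mathbb R^3$, with $n$ planes in total. An iterated search query consists of a point $q$ and a walk in $G$, and asks, for every vertex of the walk, whether $q$ lies above the lower envelope of its planes. We show that a walk of $t$ steps can be handled in $O(\log n+t)$ worst-case time using $O(n)$ space, even if it is revealed one vertex at a time. Both bounds are optimal, and they match those of fractional cascading for sorted lists. The best previous query times with linear space were $O(\log n+t\sqrt{\log n})$ for general graphs and $O((\log n+t)\log\log n)$ for paths. Our data structure also certifies each answer, so it can be used to search in shallow cuttings.

## 1 Introduction

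Many geometric data structures repeat the same search in many sets. For sorted lists, the fractional cascading technique of Chazelle and Guibas [8] reduces the cost of every search after the first to a constant. For problems on disks in the plane or halfspaces in $\mathbb R^3$, the repeated search is instead a comparison between a point and a lower envelope.

One can model this as follows. We are given a graph $G$ of maximum degree at most $\Delta$, for a constant $\Delta\ge2$. Every vertex $v$ has a nonempty set $H_v$ of non-vertical planes, and $n=\sum_v|H_v|$. A query specifies a point $q$ and then follows a walk of $t$ steps. At every vertex $v$ we must report whether some plane of $H_v$ passes strictly below $q$, before the next vertex is revealed. A query on a connected subgraph reduces to this by a depth-first traversal.

Point location in the projection of each envelope answers a query in $O(t\log n)$ time. Speeding up these point locations directly is not an option: Chazelle and Liu [9] proved that, on a pointer machine, fractional cascading for planar subdivisions needs nearly quadratic space. Positive results are known for axis-aligned subdivisions [1] and, with quadratic space, for arrangements of lines [5].

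Afshani, Nekrich and Staals [2] discovered that envelopes escape this barrier. With linear space they achieve $O(\log n+t\sqrt{\log n})$ query time, and $O((\log n+t)\log\log n)$ if $G$ is a path. These are the best bounds we know of. They leave open whether $O(\log n+t)$ is possible, even for paths. We show that it is possible for every graph of bounded degree.

**Our approach.** Our approach resembles the way van der Horst, Löffler and Staals [12] answer chromatic $k$-nearest neighbor queries. They locate the query in a cell that stores the answer for everything not crossing it, and examine only the colors in the conflict list of that cell. This principle comes from work on range mode queries [3, 13]. For approximate queries they replace every color class by a sequence of terrains of decreasing complexity, and search the terrains of all colors together, one index at a time.

We treat the vertices of $G$ as colors. At each of $O(\log\log n)$ scales we enclose every envelope between two simpler terrains, and we cut the space between them into convex cells. At scale $j$ we locate $q$ simultaneously among the cells of all vertices within some distance $\rho_j$ of the current vertex. Vertices none of whose cells contains $q$ have a precomputed answer. The others pass to the next finer scale.

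Keeping one scale up to date costs constant time per step, which would give $O(\log n+t\log\log n)$ in total. We remove the extra factor using the following dichotomy. If $q$ lies in a cell that meets few objects of coarser scales, then we can recover the coarser scales whenever we need them, and so we need not maintain them. If it does not, then its combination of cells is so rare that we can afford to tabulate all answers for the next $\rho_j$ steps, and so we need not maintain the finer scales.

**Simplifying convex surfaces.** Inner and outer simplifications of polytopes go back to Dobkin and Kirkpatrick [10] and Chazelle [6]. Planar separators have been applied to convex terrains before, for instance to construct shallow cuttings [4]. We take two ideas from Afshani et al. [2]. The first is that convex surfaces have small overlays because a line crosses each of them only twice. The second is to simplify both the inner and the outer approximation recursively, as we do in Lemma 3.2.

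**Results and organization.** Table 1 compares our result with the previous ones. Section 2 contains our conventions and two counting lemmas. In Section 3 we construct the cells of one envelope. In Section 4 we show how to move between scales, and in Section 5 we combine these moves into the query algorithm (Theorem 5.1). Section 6 gives some consequences. We work in the real RAM model.

| Graph | Space | Query time | Reference |
|---|---|---|---|
| path | $O(n)$ | $O((\log n+t)\log\log n)$ | [2] |
| bounded degree | $O(n)$ | $O(\log n+t\sqrt{\log n})$ | [2] |
| bounded degree | $O(n)$ | $O(\log n+t)$ | Theorem 5.1 |

*Table 1. Iterated search among lower envelopes in $\mathbb R^3$.*

## 2 Certificates and signatures

**Normalizing the input.** We build a separate structure for each quadrant of the $xy$-plane. For $x,y\ge0$, the map $(x,y,z)\mapsto(x,y,z)/(1+x+y)$ takes non-vertical planes to non-vertical planes and preserves the above/below relation. So we may assume that $q$ projects into the triangle $D$ with corners $(0,0),(1,0),(0,1)$, and that $q_x+q_y<1$. Choose $z_0$ such that all input planes satisfy $|z|<z_0$ over $D$, and let $B=\operatorname{int}(D)\times(-z_0,z_0)$. Queries with $|q_z|\ge z_0$ are trivial.

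We replace any other query by $q+(\eta^2,\eta^3,-\eta)$, for an infinitesimal $\eta>0$. This preserves the set of input planes strictly below $q$, and a comparison with a plane still takes constant time. Hence we may assume that $q$ is *generic*: it lies in $B$ and on none of the finitely many planes that occur in our construction. Statements about covering, and about the cells containing a point, refer to generic points only.

A *polytope* is bounded, convex, relatively open, and three-dimensional unless stated otherwise. A *terrain* is a concave piecewise linear function on $D$, which we identify with its graph. Its *faces* are its maximal relatively open linear pieces. A line meets at most two faces of a terrain. A terrain *crosses* a polytope if the polytope has points on both sides of it.

**Certificates.** Let $f_u$ be the lower envelope of $H_u$ over $D$. We triangulate it, and let $n_u=O(|H_u|)$ be the number of triangles. A *certificate* for $u$ is either the open halfspace above a plane of $H_u$, or the open vertical prism below a triangle spanned by three vertices of $f_u$. A certificate is bounded by at most four planes and lies on one side of $f_u$. Our goal is to report, for each visited vertex, a certificate that contains $q$.

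**Lemma 2.1.** *If $f_u$ does not cross a polytope $Y\subseteq B$ with $m$ facets, then $O(m)$ certificates for $u$ cover $Y$.*

*Proof.* If $Y$ lies above $f_u$, then $Y$ and the open halfspaces below the planes of $H_u$ have no common point. By Helly's theorem, at most four of these sets already have no common point, and $Y$ must be one of them. So three certificates suffice.

If $Y$ lies below $f_u$, then each of its $O(m)$ vertices lies on or below a triangle of $f_u$. Take the upper hull of the corners of these triangles. By convexity $Y$ lies below this hull, and triangulating the hull gives $O(m)$ certificates. ∎

**Tables.** A *table* for $m$ planes is a point location structure for their arrangement. It has size $O(m^3)$ and query time $O(\log m)$ [7]. With each cell of the arrangement we may store a pointer and a *dictionary*, which maps some vertices of $G$ to certificates. A dictionary has linear size and constant worst-case lookup time [11].

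**Counting signatures.** A family of polytopes is *$\sigma$-sparse* if each member has at most $\sigma$ facets and every line meets at most $\sigma$ members. Families may contain repeated polytopes. The *signature* of a point is the set of members that contain it.

**Lemma 2.2.** *Let $\mathcal A$ and $\mathcal A'$ be finite families of polytopes of dimension two or three, with $E$ edges in total. If every line meets at most $\sigma$ members of each family, then at most $\sigma E$ pairs in $\mathcal A\times\mathcal A'$ intersect.*

*Proof.* Shrink every polytope slightly about a relative interior point, and take its closure. The result lies inside the original, and we can do this so that all intersecting pairs still intersect. Consider such a pair and a vertex $p$ of its intersection. The smallest faces of the two polytopes that contain $p$ have affine hulls meeting only in $p$. Their dimensions thus sum to at most three, so $p$ lies on a closed edge of one of the two. Charge the pair to that edge. Each edge is charged at most $\sigma$ times. ∎

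**Lemma 2.3.** *A $\sigma$-sparse family of $N$ polytopes has $O(N\sigma^9)$ nonempty signatures.*

*Proof.* Each member has at most $3\sigma$ edges. By Lemma 2.2, every nonempty subfamily has a member that meets at most $6\sigma^2$ of its members. Removing such a member repeatedly orders the family so that each member meets at most $6\sigma^2$ later ones. The signature of a point is determined by its first member $Z$ and by the position of the point among the at most $6\sigma^3$ facet planes of the later members that meet $Z$. This leaves $O(\sigma^9)$ possibilities for each $Z$. ∎

## 3 Decomposing a single envelope

In this section we cover a neighborhood of each envelope by a sparse family of cells, one family per scale. It is essential that the sparsity depends only on the scale, and not on $n$.

### 3.1 Pockets

Let $g$ be a terrain, given with a face-to-face triangulation of $D$ into $m$ triangles on which $g$ is linear. For a set $S$ of these closed triangles, the *regions* of $S$ are the connected components of $D\setminus\bigcup S$. They correspond to the components of the dual graph after removing $S$. We write $|R|$ for the number of triangles in a region $R$.

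For any $r\ge1$, one can remove $O(m/\sqrt r)$ vertices from an $m$-vertex planar graph so that every remaining component has at most $r$ vertices [14]. Hence there is a set $S$ of $O(m/\sqrt r)$ triangles all of whose regions have $|R|\le r$. We call it an *$r$-separator*, and take it to be empty if $m\le r$.

A nonempty set $S$ defines two terrains with $O(|S|)$ faces. The terrain $g^+$ is the lower envelope of the planes of the triangles in $S$. The terrain $g^-$ is the upper hull of the points of $g$ over the corners of these triangles and of $D$. We have
$$g^-\le g\le g^+\ \text{ on } D,\qquad g^-=g=g^+\ \text{ on }\textstyle\bigcup S .$$
The *pocket* of a region of $S$ consists of the points of $B$ over that region that lie strictly between $g^-$ and $g^+$.

Now let $S'\subseteq S$, possibly empty, and let $R$ be a region of $S'$. Let $g_R^{\pm}$ be the lower envelope of the planes of those faces of $g^\pm$ whose projections meet $R$. It agrees with $g^\pm$ on the closure of $R$. Let $m_R$ be the total number of planes defining $g^+_R$ and $g^-_R$.

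**Lemma 3.1.** *The following statements hold.*

1. *A convex subset of $B$ that is strictly between $g^-$ and $g^+$ lies in one pocket. Every line meets at most two pockets.*
2. *A convex subset of $B$ that is strictly above $g_R^-$, strictly below $g_R^+$, and has a point over $R$, lies entirely over $R$ and in one pocket.*
3. *We have $m_R=O(|R|)$, and $\sum_R m_R=O(|S|)$, where the sum is over the regions of $S'$.*

*Proof.* (1) The projection of such a set is connected and avoids $\bigcup S$. The part of a line in $B$ below $g^+$ is an interval, and so is the part on or below $g^-$. Their difference consists of at most two intervals.

(2) Otherwise the set has a point over the closure of $R$ that is also over $\bigcup S'$. There we have $g_R^-=g=g_R^+$, a contradiction. The set thus lies strictly between $g^-$ and $g^+$, and (1) applies.

(3) Let $F$ be the projection of a face of $g^+$ or $g^-$ that meets $R$. Suppose first that $F\not\subseteq R$. As $F$ is open and connected, it contains an interior point of an edge $e$ between a triangle of $R$ and a triangle $\tau\in S'$. The terrain is linear on $\tau$, so $\tau$ lies in the closure of $F$. For each of the two terrains, $e$ therefore determines both $F$ and $R$. This gives $O(|S'|)$ such pairs in total, and $O(|R|)$ for a fixed $R$.

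A face with $F\subseteq R$ is counted for one region only, so there are $O(|S|)$ such pairs. For a fixed $R$, each such face of $g^+$ contains the interior of a triangle of $R$, namely the triangle that contributes its plane. The faces of $g^-$ inside $R$ have their corners among the at most $3|R|$ corners of the triangles of $R$. By planarity there are $O(|R|)$ of them. ∎

### 3.2 Cutting space into convex pieces

Pockets are not convex. We subdivide them using the following lemma, which also provides a way to search among the resulting pieces.

**Lemma 3.2.** *For every integer $c\ge1$ there is a constant $h$ such that the following holds for all sufficiently large $b$. Given two terrains with $m\le b^c$ faces in total, there is a tree of polytopes, with root $B$ and all leaves at depth $h$, such that*

1. *the children of a node are the parts into which $O(b)$ planes cut it;*
2. *neither terrain crosses a leaf;*
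3. *the nodes form an $O(b)$-sparse family of size $O(mb^{12})$.*

*The hidden constants depend only on $c$.*

*Proof.* Let $\mathcal F_0$ consist of the two terrains. Triangulate each $g\in\mathcal F_i$. If $g$ has at most $b$ triangles, we give it the single region $D$ and the single pocket $B$. Otherwise we take a $b$-separator, which defines the pockets of $g$, and we put $g^-$ and $g^+$ into $\mathcal F_{i+1}$. For large $b$, each step reduces the number of faces of a terrain by a factor of at least $b^{1/3}$. Hence $\mathcal F_h$ is empty for $h=3c+1$, and there are $O(1)$ terrains altogether.

For a pocket $\Pi$ of $g$ over a region $R$, let $L(\Pi)$ consist of the planes of the triangles of $R$ and, if $g$ has a separator, the planes defining $g_R^\pm$. By Lemma 3.1(3), with $S'=S$, these are $O(b)$ planes. They cut $B$ into $O(b^3)$ polytopes. We call those that meet $\Pi$ the *pieces* of $\Pi$. The pieces lie inside $\Pi$ by Lemma 3.1(2), and so $g$ does not cross them. A line meets at most two pockets per terrain and $O(b)$ pieces per pocket. All pieces together thus form an $O(b)$-sparse family of size $O(mb^3)$.

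We build the tree from the top, maintaining that no terrain in $\mathcal F_{h-d}$ crosses a node at depth $d$. Let $Y$ be such a node, with $d<h$, and let $g\in\mathcal F_{h-d-1}$. By the invariant and Lemma 3.1(1), $Y$ lies above $g^+$, below $g^-$, or in one pocket $\Pi$ of $g$. In the last case we cut $Y$ by $L(\Pi)$. Doing this for all $g\in\mathcal F_{h-d-1}$ gives the children of $Y$ and maintains the invariant. This proves (1) and (2).

The node at depth $d$ that contains a point is the intersection of $B$ with all pieces of $\mathcal F_{h-d},\dots,\mathcal F_{h-1}$ that contain the point. It therefore has $O(b)$ facets, and Lemma 2.3 bounds the number of nodes by $O(mb^{12})$. Finally, we can perturb any line so that it lies in no plane of the construction and still meets all nodes that it met before. It then meets $O(b)$ pieces, each in an interval. So it passes through $O(b)$ signatures, and hence through $O(b)$ nodes. ∎

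### 3.3 The cells at each scale

For $j\ge0$ we set
$$\rho_j=12^j\rho_0,\qquad b_j=(2\Delta)^{\rho_j},\qquad s_j=b_j^{\,a}.$$
Thus $b_{j+1}=b_j^{12}$ and $s_{j+1}=s_j^{12}$. We write $\operatorname{poly}(b_j)$ for a quantity bounded by $b_j^{C}$, where $C$ is an absolute constant that **does not depend on $a$**. In particular $\operatorname{poly}(b_{j+1})=\operatorname{poly}(b_j)$. We first choose the integer $a$ large compared to the finitely many exponents $C$ that occur below. We then choose the integer $\rho_0$ so large that Lemma 3.2 applies with $c=12a+1$ and every $b\ge b_0$, and that $b_0$ is large compared to the constants of that lemma.

Fix a vertex $u$. Choose an $s_i$-separator of $f_u$ for every $i$, and let $S_j$ be the union of those with $i\ge j$. Then $S_{j+1}\subseteq S_j$ and $|S_j|=O(n_u/\sqrt{s_j})$. The regions of $S_j$ are the *regions of scale $j$*, and each has at most $s_j$ triangles.

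If $n_u\le s_j$, then $S_j$ is empty and we call $u$ *small* at scale $j$. Its only cell of scale $j$ is $B$, and we let the tree $T_{j,D}$ be a path of $h+1$ copies of $B$.

Otherwise, let $f^\pm_{u,j}$ be the terrains defined by $S_j$. For every region $R$ of scale $j+1$, we restrict them to $R$ as in Section 3.1, with $S'=S_{j+1}$. The two restricted terrains have $O(s_{j+1})\le b_j^{12a+1}$ faces. Let $T_{j,R}$ be their tree from Lemma 3.2, with $b=b_j$. The *cells of scale $j$* of $u$ are those leaves of the trees $T_{j,R}$ that have a point over $R$ and lie above the restriction of $f^-_{u,j}$ and below that of $f^+_{u,j}$.

**Lemma 3.3.** *The cells of a vertex $u$ have the following properties.*

1. *The cells of scale $j$ are disjoint and form an $O(b_j)$-sparse family. Each lies over one region of scale $j$.*
2. *A point in a cell of scale $j$ also lies in a cell $Z$ of scale $j+1$. If $Z$ lies over the region $R$, then the former cell is a leaf of $T_{j,R}$.*
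3. *Let $Z$ be a cell of scale $j+1$ over $R$, and let $Y$ be a leaf of $T_{j,R}$ that meets $Z$. Then $Y$ is a cell of scale $j$, or $f_u$ does not cross $Z\cap Y$.*
4. *The tree $T_{j,R}$ has $|R|\operatorname{poly}(b_j)$ nodes. Summed over $R$, these trees have $(1+n_u/\sqrt{s_j})\operatorname{poly}(b_j)$ nodes.*

*Proof.* All claims are immediate if $u$ is small at scale $j$, so assume it is not. By Lemma 3.1(2), a cell from $T_{j,R}$ lies over $R$ and in one pocket of $S_j$. Conversely, the cells cover these pockets. A line meets at most two pockets, and therefore cells from at most two trees. This gives (1).

If $u$ is small at scale $j+1$, then (2) holds with $Z=B$. Otherwise $f^-_{u,j+1}\le f^-_{u,j}$ and $f^+_{u,j}\le f^+_{u,j+1}$. So each pocket of $S_j$ lies in a pocket of $S_{j+1}$, which gives (2).

For (3), note that $Y$ has a point over $R$ and is crossed by neither restricted terrain. If $Y$ is not a cell, it lies above the restriction of $f^+_{u,j}$ or below that of $f^-_{u,j}$. Since $Z\cap Y$ lies over $R$, it then lies on one side of $f_u$. Claim (4) follows from Lemmas 3.1(3) and 3.2(3). ∎

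## 4 Signature finding queries

We now search the cells of many vertices at once. Let $N_j(v)$ be the set of vertices within distance $\rho_j$ of $v$, so $|N_j(v)|\le b_j$. We charge all space used at $v$ to its *weight*
$$w_v=\sum_u n_u\,(2\Delta)^{-\operatorname{dist}(u,v)},$$
which plays the role of the size of an augmented list in [8]. At most $\Delta^d$ vertices lie at distance $d$ from any vertex, so $\sum_v w_v\le2\sum_u n_u=O(n)$. Moreover, $\sum_{u\in N_j(v)}n_u\le b_jw_v$.

Let $J(v)$ be the smallest $j$ with $b_jw_v\le s_j$. For $j\ge J(v)$, all vertices of $N_j(v)$ are small at scale $j$, and we store nothing. For $j<J(v)$, let $M_j(v)=w_v/\sqrt{s_j}$. Then $M_j(v)\ge1$, and hence
$$\sum_{u\in N_j(v)}\bigl(1+n_u/\sqrt{s_j}\bigr)\le 2b_jM_j(v).\tag{1}$$

Let $\mathcal C_j(v)$ be the family of the cells of scale $j$ of all vertices in $N_j(v)$. It is $\sigma_j$-sparse for $\sigma_j=b_j^3$. Let $X_j(v)$ be the signature of $q$ in this family. A vertex of $N_j(v)$ is *decided* at scale $j$ if it has no cell in $X_j(v)$.

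For $j<J(v)$ there are $M_j(v)\operatorname{poly}(b_j)$ possible signatures, by (1) and Lemmas 2.3 and 3.3(4). We store a record for each. To *solve* $(v,j)$ is to find the record of $X_j(v)$, together with a list of dictionaries that hold a certificate containing $q$ for every decided vertex. For $j\ge J(v)$ no vertex is decided, and we regard $(v,j)$ as solved from the start.

### 4.1 Moving to a finer scale

**Lemma 4.1.** *Using $M_j(v)\operatorname{poly}(b_j)$ space for each $v$ and $j<J(v)$, we can support the following operation. Given a solution for $(v,j+1)$ and a vertex $v'\in N_j(v)$, solve $(v',j)$ in $O(\rho_j)$ time, adding at most one dictionary to the list.*

*Proof.* We may assume that $j<J(v')$. For $0\le d\le h$, let $\mathcal D_d$ be the family of nonempty sets $Z\cap Y$, where $Z$ is a cell of scale $j+1$ of a vertex $u\in N_j(v')$, and $Y$ is a node at depth $d$ in the tree $T_{j,R}$ of $u$ for the region $R$ of $Z$. This family is $\operatorname{poly}(b_j)$-sparse.

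By Lemma 2.2, a region $R$ contributes at most $\operatorname{poly}(b_j)$ times the number of cells over $R$ plus nodes of $T_{j,R}$. By Lemma 3.3(4) and (1), we get $|\mathcal D_d|=M_j(v')\operatorname{poly}(b_j)$. Lemma 2.3 gives a bound of the same form for the number of signatures of $\mathcal D_d$. Each signature has at most one member per vertex.

For each signature of $\mathcal D_d$ with $d<h$, we build a table for the planes that cut its nodes $Y$ into their children. This table yields the signature in $\mathcal D_{d+1}$.

By Lemma 3.3(2), the signature in $\mathcal D_h$ determines $X_j(v')$. Each of its members $Z\cap Y$ for which $Y$ is not a cell is covered by $\operatorname{poly}(b_j)$ certificates, by Lemmas 3.3(3) and 2.1. We build one more table, for the planes bounding these certificates. Its dictionaries provide certificates for the vertices that become decided at scale $j$. Each of the $h+1$ tables that a query visits has $\operatorname{poly}(b_j)$ planes, and so the time and space bounds hold.

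It remains to find the signature in $\mathcal D_0$. Since $N_j(v')\subseteq N_{j+1}(v)$, it is the restriction of $X_{j+1}(v)$ to $N_j(v')$. If $j+1<J(v)$, the record of $X_{j+1}(v)$ stores a pointer to it for each of the at most $b_j$ choices of $v'$. Otherwise all vertices involved are small at scale $j+1$. Then $\mathcal D_0$ has only one signature, which we reach from $v'$. ∎

### 4.2 Light and heavy signatures

Fix a vertex $v$. The *objects* of scale $i$ are the cells in $\mathcal C_i(v)$ and the faces of the terrains $f^+_{u,i}$, for those $u\in N_i(v)$ that are not small at scale $i$. Every line meets at most $\sigma_i$ of them.

Let $j<J(v)$. A cell in $\mathcal C_j(v)$ is *light* if it meets at most $4\sigma_i^2$ objects of scale $i$, for every $i$ with $j<i<J(v)$. Otherwise it is *heavy*. A signature is light if it contains a light cell, and heavy otherwise. In particular, the empty signature is heavy. These notions depend on $v$, and each record stores which case applies.

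**Lemma 4.2.** *The family $\mathcal C_j(v)$ has at most $w_v\operatorname{poly}(b_j)/s_j^4$ nonempty heavy signatures.*

*Proof.* Let $j<i<J(v)$, and let $E_i$ be the total number of edges of the objects of scale $i$. By Lemma 3.3(4), (1), and the choice of $a$, we have $E_i\le M_i(v)\operatorname{poly}(b_i)\le w_v/s_i^{1/3}$.

Let $\mathcal A$ be the family of cells in $\mathcal C_j(v)$ that meet more than $4\sigma_i^2$ of these objects. Each has at most $3\sigma_i$ edges, so Lemma 2.2 gives
$$4\sigma_i^2|\mathcal A|\le\sigma_i\bigl(3\sigma_i|\mathcal A|+E_i\bigr).$$
Hence $|\mathcal A|\le E_i$. Summing over $i$, there are at most $2w_v/s_{j+1}^{1/3}=2w_v/s_j^4$ heavy cells. A heavy signature is also a signature of the family of heavy cells, so the claim follows from Lemma 2.3. ∎

We can therefore give every nonempty heavy signature a table for $s_j\operatorname{poly}(b_j)$ planes, with dictionaries of size $\operatorname{poly}(b_j)$. The total size of these tables is at most
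$$\frac{w_v}{s_j^4}\cdot s_j^3\operatorname{poly}(b_j)\le M_j(v)\operatorname{poly}(b_j).\tag{2}$$

**Lemma 4.3.** *Suppose that $(v,j)$ is solved, and that $j=0$ or $X_j(v)$ is heavy. In $O(\rho_j)$ time we can find one more dictionary, with certificates for all remaining vertices of $N_j(v)$. This uses $M_j(v)\operatorname{poly}(b_j)$ space if $j>0$, and $O(w_v)$ space if $j=0$.*

*Proof.* There is nothing to do for the empty signature. In any other signature, each cell lies over a region with at most $s_j$ triangles. Build a table for the planes of these triangles and the vertical planes through their edges. These are at most $4s_jb_j$ planes. For every remaining vertex $u$, the position of $q$ among them determines the triangle of $f_u$ directly above or below $q$, and thus a certificate. For $j>0$ the space bound is (2). For $j=0$ there are $O(w_v)$ signatures, a single one if $J(v)=0$, and each table has constant size. ∎

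### 4.3 Moving to a coarser scale

We call $(v,j)$ *secure* if $j\ge J(v)$, or if one of $X_0(v),\dots,X_j(v)$ is light. If $(v,j)$ is secure, then so is $(v,j+1)$.

**Lemma 4.4.** *Suppose that $(v,j)$ is solved and secure. We can solve $(v,j+1)$ in $O(\rho_j)$ time, with a new list of at most one dictionary. This uses $M_j(v)\operatorname{poly}(b_j)$ space if $j+1<J(v)$, and no space otherwise.*

*Proof.* We may assume that $j+1<J(v)$. Let $A$ be a light cell of scale at most $j$. It meets $\operatorname{poly}(b_j)$ objects of scale $j+1$. Take the facet planes of the cells among them and the planes of the faces among them. These planes cut $A$ into $\operatorname{poly}(b_j)$ polytopes with $\operatorname{poly}(b_j)$ facets each.

Let $Y$ be one of these polytopes, and let $u\in N_{j+1}(v)$. Either $Y$ lies in a cell of $u$ of scale $j+1$, or it is disjoint from all of them. In the second case $u$ is not small at scale $j+1$, and we claim that $f_u$ does not cross $Y$. Indeed, $Y$ is open and meets no face of $f^+_{u,j+1}$, so it lies on one side of this terrain. If it lies above, it lies above $f_u$. If it lies below, then it lies below $f^-_{u,j+1}$, because the cells cover the pockets.

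So in the second case, Lemma 2.1 covers $Y$ by $\operatorname{poly}(b_j)$ certificates for $u$. Let $L(A)$ consist of the planes used to cut $A$ and the planes bounding these certificates, over all $Y$ and $u$. Then $|L(A)|=\operatorname{poly}(b_j)$.

Now let $\mathcal A$ be any family of light cells of scales at most $j$, and build a table for $\bigcup_{A\in\mathcal A}L(A)$. Let $p\in\bigcup\mathcal A$, and let $W$ be the cell of this arrangement that contains $p$. Every cell of $\mathcal C_{j+1}(v)$ that contains $p$ has all its facet planes in the table, and so it contains $W$. Hence all points of $W\cap\bigcup\mathcal A$ have the same signature at scale $j+1$. Likewise, each decided vertex has a certificate that contains $p$ and whose planes are in the table, and so it contains $W$. The table thus solves $(v,j+1)$ for all queries in $\bigcup\mathcal A$.

We build such tables for two kinds of families. For every light cell $A\in\mathcal C_j(v)$ we take $\mathcal A=\{A\}$. This uses $M_j(v)\operatorname{poly}(b_j)$ space. The record of a light signature points to the table of one of its light cells.

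For every nonempty heavy signature $X$, we let $\mathcal A$ consist of the light cells of scales less than $j$ that lie over the region of a cell in $X$ belonging to the same vertex. There are at most $b_j$ such regions, each with at most $s_j$ triangles. So $|\mathcal A|\le s_j\operatorname{poly}(b_j)$ by Lemma 3.3(4), and (2) bounds the space. If $X_j(v)=X$ and $(v,j)$ is secure, then $q$ lies in a light cell of scale less than $j$. By Lemma 3.3(2), that cell belongs to $\mathcal A$.

In either case the search takes $O(\log(s_j\operatorname{poly}(b_j)))=O(\rho_j)$ time. ∎

## 5 Searching along a walk

**The data structure.** For every vertex $v$ we store $J(v)$ and the structures of Lemmas 4.1, 4.3 and 4.4. By the choice of $a$, their size is
$$O(w_v)+\sum_{j<J(v)}\frac{w_v\operatorname{poly}(b_j)}{b_j^{a/2}}\le O(w_v)+\sum_{j\ge0}\frac{w_v}{b_j}=O(w_v).$$
The total space is therefore $O(n)$. All signatures and table entries can be found by inspecting arrangements of polynomially many planes, so the construction takes polynomial time.

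**Answering a query.** For the given point $q$, let $\ell(v)\le J(v)$ be the smallest $j$ for which $(v,j)$ is secure, and let $e(v)=\max\{\ell(v)-1,0\}$. Then $e(v)=0$ or $X_{e(v)}(v)$ is heavy, so Lemma 4.3 applies to $(v,e(v))$. We divide the walk into *epochs*. An epoch that starts at $v$ lasts $\rho_{e(v)}$ steps, and hence stays inside $N_{e(v)}(v)$.

At the first vertex $v$, the pair $(v,J(v))$ is already solved. We apply Lemma 4.1 repeatedly, with $v'=v$, to solve all finer scales. This reveals $\ell(v)$. We then apply Lemma 4.3 to $(v,e(v))$. The resulting list of dictionaries holds a certificate for every vertex of $N_{e(v)}(v)$, and we answer each step of the epoch by looking up its vertex in these dictionaries.

Suppose that an epoch starting at $v$ ends at $v'$. For $i=\ell(v),\ell(v)+1,\dots$ we do the following.

1. Solve $(v,i+1)$ from $(v,i)$ by Lemma 4.4. This is possible because $(v,i)$ is secure.
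2. Solve $(v',i)$ by Lemma 4.1. This is possible because $v'\in N_{e(v)}(v)\subseteq N_i(v)$.
3. Solve $(v',i-1),\dots,(v',0)$ by Lemma 4.1. Stop if $(v',i)$ turns out to be secure.

When we stop, we know $\ell(v')$ and have solved $(v',\ell(v'))$ and $(v',e(v'))$. We apply Lemma 4.3 to the latter and start the next epoch at $v'$.

**Analysis.** Iteration $i$ takes $O(\rho_i+\rho_{i-1}+\dots+\rho_0)=O(\rho_i)$ time. The last iteration has $i=\max\{\ell(v),\ell(v')\}$, and it dominates the earlier ones. It leaves at most $i-e(v')+3$ dictionaries in the list for the new epoch. All lookups in that epoch thus take $O((i-e(v')+3)\rho_{e(v')})=O(\rho_i)$ time. So the epoch starting at $v'$ costs $O(\rho_{\ell(v)}+\rho_{\ell(v')})$ in total. In the same way, the first epoch costs $O(\rho_{J(v)})$.

For every vertex $v$ we have $\rho_{J(v)}=O(\log n)$, because $J(v)=0$ or $b_{J(v)-1}^{a-1}<w_v=O(n)$. The query time is therefore $O(\log n+\sum\rho_{\ell(v)})$, where the sum is over the epochs and $v$ is the starting vertex of each. For a completed epoch, $\rho_{\ell(v)}$ is at most twelve times its length. For the last epoch it is $O(\log n)$. This proves our main result.

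**Theorem 5.1.** *Let $G$ be a graph of bounded degree whose vertices hold nonempty sets of non-vertical planes in $\mathbb R^3$, with $n$ planes in total. In polynomial time we can build a data structure of size $O(n)$ with the following property. Given a point $q$ and a walk that is revealed one vertex at a time, it reports for each vertex whether $q$ lies above its lower envelope, together with a certificate. For every $t$, the first $t$ steps take $O(\log n+t)$ time in the worst case.*

The query time is optimal. A single envelope already requires $\Omega(\log n)$ time in the algebraic decision tree model, and there are $t$ answers to report.

## 6 Extensions

**Shallow cuttings.** Afshani et al. [2] also consider a version of the problem that asks for conflict lists. We use shallow cuttings [15] in the form stated in [2]. There is a constant $\alpha$ such that, for any $m$ planes and $1\le k\le m$, some set of $O(m/k)$ planes has a lower envelope between their $k$-level and their $\alpha k$-level.

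Apply Theorem 5.1 to these envelopes. At each vertex of a normalized envelope, store the $O(k)$ planes of $H_v$ strictly below it. A plane strictly below a point of a prism certificate passes strictly below one of the three corners of its triangle. This gives the following result.

**Theorem 6.1.** *Given a parameter $1\le k_v\le|H_v|$ for each vertex, there is a data structure of size $O(n)$ that handles a walk of $t$ steps in $O(\log n+t)$ time. At each vertex $v$ it either reports that $q$ lies above the $k_v$-level of $H_v$, or returns pointers to three lists of size $O(k_v)$ that together contain all planes of $H_v$ strictly below $q$.*

**Polytopes and disks.** After a generic rotation, membership in a convex polytope is decided by one lower and one upper envelope. For disks, map a point $p$ in the plane to the plane $z=|p|^2-2p_xx-2p_yy$. Then $p$ lies in the open disk with center $o$ and radius $r$ exactly if this plane passes strictly below $(o_x,o_y,r^2-|o|^2)$. Taking $G$ to be a path, we get the following.

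**Theorem 6.2.** *Given $m$ convex polytopes in $\mathbb R^3$ with $n$ facets in total, we can report those containing a query point in $O(\log n+m)$ time using $O(n)$ space. Given $n$ points in the plane with $m$ colors, we can report one point of every color that occurs in an open query disk within the same bounds.*

## 7 Concluding Remarks

We showed that lower envelopes in $\mathbb R^3$ admit fractional cascading with the same space and query time as sorted lists. We did not try to optimize the construction, and it would be interesting to build the structure in $O(n\log n)$ time. The constants are large. The query bound is also cumulative, in that a single step that opens an epoch may take logarithmic time. It remains open whether every step after the first can take constant time, and whether the sets $H_v$ can be updated efficiently.
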